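# On the Converse of the sine-Gordon Relations of Hyperelliptic Weierstrass al Functions

Claude

*Autonomous unpublished manuscript*

**Abstract**

The logarithm of a hyperelliptic al function solves the sine-Gordon equation. We determine all equations of this shape which abelian functions can solve. For an arbitrary non-constant analytic function $G$, the equation $\varphi_{st}=G(\varphi)$ has a solution with abelian first derivatives, other than a travelling wave, if and only if it is the Liouville, sine-Gordon or Tzitzeica equation. The reason is local: one point of indeterminacy of one solution already forces these equations. We also show that every abelian solution of the sine-Gordon equation comes from an al function of a possibly singular curve, and that singular curves are really needed.

**2020 MSC:** 14H70, 14K20, 32A20, 37K10

**Key Words and Phrases:** Weierstrass al functions, sine-Gordon equation, abelian functions, points of indeterminacy

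## §1. Introduction

The sine-Gordon equation is solved in every genus by Weierstrass's al functions. Let $y^2=f(x)$ be a hyperelliptic curve of genus $g$ with a branch point at $x=0$. For $g$ points $(x_i,y_i)$ on it, put $F(x)=\prod_i(x-x_i)$. Up to a constant, $w=F(0)$ is the square of the al function of that branch point. In suitable linear coordinates $s,t$ on the Jacobian,

$$
(\log w)_{st}=2\left(\frac{f'(0)}{w}-w\right). \tag{1-1}
$$

Mumford treated these solutions with theta functions [Mu, 3.241]. Matsutani derived (1-1), in another normalization, by residues [Ma1, Theorem 3.1]. He also gave a version for two finite branch points, which a Möbius transformation of $x$ reduces to (1-1). Later work treats subvarieties of the Jacobian [Ma2], trigonal al functions [MP] and the functions $\mathrm{al}_{ab}$ [Ma3]. Each of these papers starts from a curve and derives a relation.

This article goes in the opposite direction. We consider

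$$
\varphi_{st}=G(\varphi), \tag{1-2}
$$

where $G$ is any non-constant germ of a holomorphic function. We call a solution *abelian* if $\varphi_s$ and $\varphi_t$ are restrictions to a plane of meromorphic functions on some abelian variety. This class contains logarithms of al functions and of all other theta quotients, as well as abelian functions themselves.

In Theorem 4.1 we show that (1-2) has an abelian solution other than a travelling wave if and only if

$$
G=Ae^{\kappa\varphi}+Be^{-\kappa\varphi}\qquad\text{or}\qquad G=Ae^{\kappa\varphi}+Be^{-2\kappa\varphi}. \tag{1-3}
$$

These are the sine-Gordon and Tzitzeica equations, and the Liouville equation when $AB=0$. In particular, all abelian solutions of the double sine-Gordon equation and of the $\varphi^4$ equation are travelling waves.

Theorem 4.1 follows from a local statement, Theorem 3.1. If $\varphi_s,\varphi_t$ are meromorphic near a point at which $\varphi_{st}$ is indeterminate, then $G$ has the form (1-3).

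In Theorem 5.1 we show that (1-1) gives all abelian solutions of the sine-Gordon equation once singular curves are admitted. Proposition 5.3 exhibits a quadruply periodic solution which no nonsingular curve produces.

The list (1-3) is that of Zhiber and Shabat [ZS], who assumed a higher symmetry of the equation. Clarkson, McLeod, Olver and Ramani [CMOR] obtained it from the Painlevé test, assuming that $G$ is a linear combination of exponentials. Adler and van Moerbeke [AvM] proved a related result for Toda systems. These hypotheses concern whole families of solutions. Here we assume only one solution, and no form of $G$ is prescribed. The Laurent computation in Lemma 3.4 is of the kind used by Weiss [We]. It constrains a polar curve but does not exclude a non-integrable equation; the exclusion comes from the point of indeterminacy.

On the geometric side, Krichever [Kr] and Grushevsky [Gr] characterized Jacobians among indecomposable principally polarized abelian varieties by prescribed bilinear equations. Krichever and Shiota introduced abelian solutions of the KP and two-dimensional Toda equations and proved that they are algebro-geometric [KS1, KS2]. Theorem 5.1 is of their type. Their Toda theorem assumes an irreducible tau divisor and a lattice shift generating a Zariski dense subgroup, whereas the sine-Gordon equation is the reduction of period two. In §5 we use the standard polynomial recursion [GH] and a finite-dimensionality argument of the kind found in [SW, PS].

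We work over $\mathbb C$. We do not discuss reality conditions, and we do not classify the abelian solutions of the Tzitzeica equation; for its Prym theta solutions see [CS].

## §2. Hyperelliptic Curves, Abelian Solutions and Arcs

This section fixes the notation.

**2.1 Hyperelliptic Curve.** Let $C$ be the curve

$$
y^2=f(x),\qquad f\ \text{monic},\quad \deg f=2g+1,\quad f(0)=0,\quad f'(0)\ne0, \tag{2-1}
$$

completed by one smooth point at infinity. We allow $f$ to have multiple roots. The generalized Jacobian $J$ of $C$ has coordinates

$$
u_k=\sum_{i=1}^g\int_\infty^{(x_i,y_i)}\frac{x^{k-1}dx}{2y},\qquad k=1,\dots,g .
$$

The divisors with distinct $x_i$ and with $y_i\neq0$ form a dense open subset $J^\circ$ of $J$ [Mu, Se]. Put $\partial_s=\partial/\partial u_g$ and $\partial_t=\partial/\partial u_1$. By Lagrange interpolation, this is equivalent to

$$
\partial_sx_i=\frac{2y_i}{F'(x_i)},\qquad \partial_tx_i=-\frac{2y_iF(0)}{x_iF'(x_i)}. \tag{2-2}
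$$

For any non-zero function $w$, and any polynomial or Laurent series $F$ in $x$, we define

$$
\begin{aligned}
Q&=\tfrac12(\log w)_{ss}+\tfrac14\big((\log w)_s\big)^2,\\
\langle F,F\rangle&=\tfrac14F_s^2-\tfrac12FF_{ss}+(x+Q)F^2,\\
\mathcal EF&=xF_t+wF_s-w_sF .
\end{aligned}
$$

Subscripts act on the coefficients of $F$, and $\langle\ ,\ \rangle$ also denotes the associated symmetric bilinear form. The choice of $Q$ means that $\langle w,w\rangle$ vanishes at $x=0$.

**2.2 Lemma.**

1. *On $J$, with $w=F(0)$, we have $\mathcal EF=0$ and $\langle F,F\rangle=f$.*
2. *For any polynomial $F$ with $F(0)=w$, these two identities imply (1-1).*

*Proof.* (1) By (2-2), $F_s(x_i)=-2y_i$. Moreover $\mathcal EF$, which has degree at most $g$, vanishes at $0,x_1,\dots,x_g$. So $\mathcal EF=0$.

Write $f-\frac14F_s^2=FE$ with a polynomial $E$. Differentiating in $s$ shows that $F$ divides $F_s(E+\frac12F_{ss})$. Since $F$ and $F_s$ are coprime, $E+\frac12F_{ss}$ is $F$ times a monic linear polynomial. Setting $x=0$ identifies this polynomial with $x+Q$.

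(2) Write $F=w+F_1x+\cdots$. The coefficient of $x$ in $\mathcal EF=0$ gives $w_t=w_sF_1-wF_{1,s}$. The coefficient of $x$ in $\langle F,F\rangle=f$ then gives

$$
f'(0)=w^2+\tfrac12w_sF_{1,s}-\tfrac12(wF_{1,ss}+w_{ss}F_1)+2QwF_1=w^2+\tfrac12w(\log w)_{st}.\qquad\blacksquare
$$

**2.3 Definition.** Let $\varphi(s,t)$ be a holomorphic germ.

1. It is a *travelling wave* if $\alpha\varphi_s+\beta\varphi_t=0$ for constants $(\alpha,\beta)\ne(0,0)$.
2. It is *abelian* if $\varphi_s,\varphi_t$ are the restrictions to a plane $z_0+sU+tV$ of meromorphic functions $p,q$ on an abelian variety $X=\mathbb C^n/\Lambda$.

The Zariski closure of the plane is a translate of an abelian subvariety, so we always assume that the plane is Zariski dense in $X$. The function field $K=\mathbb C(X)$ then restricts injectively to every parallel plane. We write $\partial_s,\partial_t$ for the derivations of $K$ along $U,V$. Their common constants are $\mathbb C$.

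**2.4 Expansion along an Arc.** Let $\mathcal M$ be the field of meromorphic germs at the origin of the $(s,t)$-plane. A germ $h$ is *indeterminate* if neither $h$ nor $1/h$ is holomorphic. In that case every level curve $h=c$, $c\in\mathbb P^1$, passes through the origin.

An *arc* is a convergent Puiseux series $t=\sigma(s)=\sigma_0s^\lambda+\cdots$ with $\lambda>0$ and $\sigma_0\neq0$, or the series $\sigma=0$ with $\lambda=\infty$. Every branch of a curve other than $s=0$ is given by an arc.

For rational $\mu>0$, substitute $t=\sigma(s)+\zeta s^\mu$. A non-zero $h\in\mathcal M$ becomes

$$
h=s^{v(\mu)}\big(h_\mu(\zeta)+o(1)\big),\qquad 0\ne h_\mu\in\mathbb C(\zeta),
$$

where $o(1)$ denotes terms of positive order in $s$. Factoring $h=s^k\cdot\text{unit}\cdot\prod_j(t-\sigma_j)^{m_j}$ gives

$$
v(\mu)=k+\sum_j m_j\min\{\mu,\operatorname{ord}(\sigma-\sigma_j)\}.
$$

Thus $v$ is continuous and piecewise linear, with rational break points. Its right slope at $\mu$ is the order of $h_\mu$ at $\zeta=0$. Its left slope is $\deg h_\mu$, the degree of the numerator minus that of the denominator. The derivations become

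$$
\partial_t=s^{-\mu}\partial_\zeta,\qquad \partial_s=\partial_s|_\zeta-(\sigma's^{-\mu}+\mu\zeta s^{-1})\partial_\zeta . \tag{2-3}
$$

When $\mu>\lambda$, the leading part of $\partial_s$ is $-\lambda\sigma_0s^{\lambda-1-\mu}\partial_\zeta$.

## §3. Relations at a Point of Indeterminacy

For a solution of (1-2), the functions $p=\varphi_s$, $q=\varphi_t$ and $r=\varphi_{st}$ satisfy

$$
p_t=q_s=r,\qquad q\,r_s=p\,r_t . \tag{3-1}
$$

These equations do not mention $G$, and they persist under analytic continuation.

**3.1 Theorem.** *Let $p,q,r\in\mathcal M$ satisfy (3-1), and let $r$ be indeterminate. Then there are $w\in\mathcal M$, constants $\kappa\ne0$, $A$, $B$, and $N,M\in\{1,2\}$ such that*

$$
p\,ds+q\,dt=\frac{dw}{\kappa w},\qquad r=Aw^N+Bw^{-M}. \tag{3-2}
$$

A simple instance is $w=3st/(s^3+t^3)$, which satisfies $(\log w)_{st}=w^2$. For an al function, points of indeterminacy arise where its zero divisor meets its polar divisor. The theorem needs no periodicity, so it applies to rational and soliton-type solutions as well.

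*Proof.* By Lemmas 3.2 and 3.3 below, $p\,ds+q\,dt=dw/(\kappa w)$ with $w$ indeterminate, and

$$
(\log w)_{st}=R(w) \tag{3-3}
$$

for a non-constant Laurent polynomial $R$ with $R(w)=\kappa r$. By Lemmas 3.4 and 3.5, if $R$ contains a positive power of $w$, then its part of non-negative degree is a single term of degree $1$ or $2$. The same statement applies to $1/w$. Together they give (3-2). $\blacksquare$

**3.2 Lemma.** *There is an indeterminate $w\in\mathcal M$ such that one of the following holds for $\omega=p\,ds+q\,dt$.*

1. *$\omega=dw/(\kappa w)$, and $r$ is a Laurent polynomial in $w$.*
2. *$\omega=dw$, and $r$ is a polynomial in $w$. Moreover, for some arc and some $\mu_0>\lambda$, the germ $w$ has $v(\mu_0)=0$ and $w_{\mu_0}$ is a polynomial of degree one.*

*Proof.* Choose arcs on two level curves $r=c_1$ and $r=c_2$, and consider $h=(r-c_1)/(r-c_2)$. As $\mu\to\infty$, the function $v$ of $h$ tends to $+\infty$ on the first arc and to $-\infty$ on the second. The two functions agree for small $\mu$. So one of them has a largest zero $\mu>0$, at which its right slope is non-zero. For this arc and this $\mu$,

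$$
r=r_\mu(\zeta)+o(1),\qquad r_\mu\ \text{non-constant}.
$$

Let $L$ be the field of all $h\in\mathcal M$ with $dh\wedge dr=0$. For any non-zero $h\in\mathcal M$,

$$
dh\wedge dr=s^{v-1}\big(v\,h_\mu r_\mu'+o(1)\big)\,ds\wedge d\zeta .
$$

Hence $v=0$ for all non-zero $h\in L$, and $h\mapsto h_\mu$ embeds $L$ in $\mathbb C(\zeta)$. By Lüroth's theorem, $L=\mathbb C(w)$. Since $r$ is a rational function of $w$, the germ $w$ is indeterminate.

By (3-1), $\omega$ is a multiple of $dw$ and is closed. So $\omega=S(w)\,dw$ with $S$ rational. Therefore

$$
q=s^{-\mu}\big(\eta(\zeta)+o(1)\big),\qquad \eta\,d\zeta=S(w_\mu)\,dw_\mu\neq0 .
$$

We now use the fact that $q_s=r$ has order zero in $s$.

- If $\mu\le\lambda$, let $c$ be the coefficient of $s^\mu$ in $\sigma$. Then (2-3) gives $q_s=-\mu s^{-\mu-1}\big(((\zeta+c)\eta)'+o(1)\big)$. So $\eta$ is a constant multiple of $1/(\zeta+c)$.
- If $\mu>\lambda$, then $q_s=-\lambda\sigma_0s^{\lambda-1-2\mu}(\eta'+o(1))$. So $\eta$ is constant.

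In both cases $\eta\,d\zeta$ has no zero on $\mathbb P^1$. It is a pull-back of $S(w)\,dw$, so the latter has no zero either. After a Möbius change of $w$, that form is $dw/(\kappa w)$ or $dw$. In the second case $\eta=w_\mu'$ has no residue, so $\mu>\lambda$ and $w_\mu$ has degree one.

Finally, every level curve of $w$ passes through the origin, and $r$ is holomorphic wherever $\omega$ is. So $r$, as a rational function of $w$, has poles only at the poles of $S(w)\,dw$. $\blacksquare$

**3.3 Lemma.** *Case (2) of Lemma 3.2 does not occur.*

*Proof.* Suppose that $w_{st}=R_dw^d+\cdots+R_0$, with $d\geq1$ and $R_d\ne0$.

*The linear case.* Let $d=1$. Along a polar branch other than a coordinate axis, $\partial_s\partial_t$ raises the order of the pole by two, which is impossible. Along $s=0$, write $w=\sum a_j(t)s^j$. Then $ja_j'=R_1a_{j-1}$ for $j\le0$, so $a_{-1}=a_{-2}=\cdots=0$. The axis $t=0$ is treated in the same way. Thus $w$ is holomorphic, a contradiction. From now on $d\ge2$.

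*Passage to a quasi-homogeneous function.* The function $v$ of $w$ has left slope $1$ at $\mu_0$. Let $[\mu_1,\mu_0]$ be the largest subinterval of $[\lambda,\mu_0]$ ending at $\mu_0$ on which $v(\mu)=\mu-\mu_0$. Then $v(\mu_1)<0$, and $h=w_{\mu_1}$ has a simple zero at $\zeta=0$.

Suppose that $\mu_1>\lambda$. By (2-3), the leading terms of the equation give either $h''=0$ or $h''=ch^d$ with $c\ne0$. In the second case

$$
h'^2=\frac{2c}{d+1}h^{d+1}+h'(0)^2 .
$$

Since $h$ is rational, $h''/h\to0$ as $\zeta\to\infty$. This forces $h\to0$, hence $h'\to0$, and so $h'(0)=0$, a contradiction. Thus $h$ has degree one, and $v$ has left slope $1$ at $\mu_1$. This contradicts the maximality of the interval. Therefore $\mu_1=\lambda$.

Give $s,t$ the weights $1,\lambda$, and expand $w$ in quasi-homogeneous rational functions. We have shown that the lowest term $W$ has weight $-n=\lambda-\mu_0<0$ and has a simple zero along $t=\sigma_0s^\lambda$. In particular $W$ is not a monomial. Comparing weights in the equation leaves two cases.

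*Case $(d-1)n<1+\lambda$.* Here $W_{st}=0$. So $W=\alpha s^{-i}+\beta t^{-j}$, with $\alpha\beta\ne0$ and positive integers $i=n$, $j=n/\lambda$. The inequality reads $d-1<1/i+1/j$. Hence $d=2$, and $i=1$ or $j=1$.

The part of weight $-2n$ of the equation says that $W^2=\Phi_{st}$ for a rational function $\Phi$. But the term $2\alpha\beta s^{-i}t^{-j}$ gives $W^2$ a non-zero residue in $s$ or in $t$. This is a contradiction.

*Case $(d-1)n=1+\lambda$.* Here $W_{st}=R_dW^d$. Expand $W=\alpha s^it^j+\cdots$ in increasing powers of $s$. The equation excludes $di<i-1$.

If $di=i-1$, then $d=2$, $i=j=-1$ and $R_2\alpha=1$. The next non-zero term $\beta s^{i'}t^{j'}$ must then satisfy $i'j'=2$. This is impossible, because $i'\ge0$ and $j'<0$.

So $di>i-1$. Then $i\ge0$, $j<0$ and $ij=0$, which gives $i=0$. Hence $n/\lambda$ is an integer. Exchanging $s$ and $t$ shows that $n$ is an integer. From $(d-1)n=1+\lambda$ we find that both $\lambda$ and $1/\lambda$ are integers, so $\lambda=1$.

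Write $W=(st)^{-n/2}h(\xi)$ with $\xi=\log(s/t)$. Then $h''=\frac{n^2}4h-R_dh^d$. Since $i=0$, both $h$ and $h'$ tend to $0$ as $\operatorname{Re}\xi\to-\infty$. Therefore

$$
h'^2=\frac{n^2}4h^2-\frac{2R_d}{d+1}h^{d+1}.
$$

Such a function has no simple zero, a contradiction. $\blacksquare$

**3.4 Lemma.** *Let $w$ be an indeterminate solution of (3-3), and let the highest power in $R$ be $w^N$ with $N\ge1$. Then $N\le2$. If $N=1$, then $R$ has no constant term.*

*If $N=2$, rescale $w$ so that $R=w^2+bw+c+O(1/w)$. Near a general point of a polar branch $t=\sigma(s)$, put $\tau=t-\sigma(s)$. Then, for some function $a(s)$,*

$$
w=\frac1{a\tau}-\frac b2+O(\tau),\qquad a^2\sigma'=-1,\qquad ba'=-2c. \tag{3-4}
$$

*In particular, $b=0$ implies $c=0$.*

*Proof.* Consider a branch of the divisor of $w$. If it is an axis, $(\log w)_{st}$ is holomorphic at its general point. Otherwise $(\log w)_{st}$ has a double pole there. Hence no polar branch is an axis, and the order $m$ of each pole satisfies $mN=2$.

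Let $N=2$, and write $\psi=1/w=a\tau+a_2\tau^2+\cdots$. The equation becomes

$$
\psi_s\psi_t-\psi\psi_{st}=1+b\psi+c\psi^2+O(\psi^3).
$$

Its left side equals

$$
-\sigma'\,(a^2+2aa_2\tau+2a_2^2\tau^2)+(a'a_2-aa_2')\tau^2+O(\tau^3).
$$

The coefficients of $1,\tau,\tau^2$ give in turn $a^2\sigma'=-1$, $a_2=ba^2/2$ and $ba'=-2c$. This proves (3-4).

If $N=1$, apply the same computation to a local square root of $w$. Its equation has $b=0$, so its constant term vanishes. $\blacksquare$

**3.5 Lemma.** *In Lemma 3.4 with $N=2$, we have $b=0$.*

*Proof.* Suppose that $b\ne0$, and put $\delta=2c/b$.

*The polar branches.* Number the branches $j=0,\dots,k-1$. By (3-4), $a=a_j-\delta s$ on the $j$-th branch, with a constant $a_j$. Since $\sigma\to0$ as $s\to0$, we have $a_j\neq0$ and $\sigma=-s/(a_j(a_j-\delta s))$. Thus

$$
a\tau=\theta_j:=\ell_j-\delta st,\qquad \ell_j=a_jt+s/a_j,
$$

and the $a_j$ are distinct. It follows that

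$$
w=\sum_j\frac1{\theta_j}+H,\qquad H=-\frac b2-\sum_{j\ne i}\frac1{\theta_j}\quad\text{on }\theta_i=0, \tag{3-5}
$$

where $H$ is holomorphic. Here $k\geq2$, since otherwise $1/w$ would be holomorphic.

The forms $\ell_i$ and $\ell_j$ are proportional only if $a_j=-a_i$. For $\delta=0$, this would make the two branches equal. For $\delta\ne0$, the function $1/\theta_j$ would have a double pole on $\theta_i=0$ at the origin, while the other terms of (3-5) have at most simple poles. So the $\ell_j$ are pairwise independent. The lowest homogeneous part of $w$ is therefore $W=\sum_j1/\ell_j$, of degree $-1$. It satisfies

$$
WW_{st}-W_sW_t=W^4. \tag{3-6}
$$

*The case $c=0$.* Now $\theta_j=\ell_j$, and the degree zero part of (3-5) gives $H(0)=-b/2$. The terms of degree $-3$ in $ww_{st}-w_sw_t=w^2R(w)$ give

$$
H(0)W_{st}=(4H(0)+b)W^3 .
$$

So $W_{st}=2W^3$, and (3-6) gives $W_sW_t=W^4$. Hence $(1/W)_{st}=0$, and $1/W$ is a linear form. This contradicts $k\ge2$.

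*The case $c\ne0$: normal form.* Suppose that $R$ contains a negative power. The equation for $1/w$ has a non-zero constant term, so Lemma 3.4 and the first step apply to $1/w$. Then $w$ and $1/w$ both have lowest degree $-1$, which is absurd. So $R=w^2+bw+c$.

The zeros of $w$ then lie on the axes, and

$$
w=\text{unit}\cdot\frac{s^mt^{m'}}{\prod_j\theta_j},\qquad m+m'=k-1 .
$$

The function $\Psi=1/(W\sqrt{st})$ is a finite sum of exponentials of $\xi=\log(s/t)$. Its extreme exponents are $-m-\frac12$ and $m'+\frac12$. Equation (3-6) reads $\Psi\Psi''-\Psi'^2=1$, so $\Psi''/\Psi$ is constant. Hence

$$
m=m'\geq1,\qquad k=2m+1,\qquad W=\frac{(st)^m}{\alpha s^k+\beta t^k}.
$$

Let $\epsilon=e^{2\pi\sqrt{-1}/k}$. The map $(s,t)\mapsto(\epsilon s,\epsilon^{-1}t)$ preserves $W$, so it permutes the $\ell_j$. After renumbering, $a_j=a_0\epsilon^{-j}$. Replace $(s,t,w)$ by $(\delta s/a_0,\ \delta a_0t,\ w/\delta)$. This changes $b$ and $c$ but preserves the form of the equation, and now

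$$
\theta_j=\epsilon^js+\epsilon^{-j}t-\rho,\qquad \rho=st .
$$

*The case $c\ne0$: the contradiction.* We have

$$
\prod_j(z-\epsilon^js-\epsilon^{-j}t)=D(z)-s^k-t^k,
$$

where $D(z)=2\rho^{k/2}T_k(z/2\sqrt\rho)$ and $T_k$ is the Chebyshev polynomial. Explicitly,

$$
D(z)=(-1)^mk\rho^m\Big(z-\frac{k^2-1}{24}\frac{z^3}{\rho}+\frac{(k^2-1)(k^2-9)}{1920}\frac{z^5}{\rho^2}-\cdots\Big).
$$

Put $\Theta=\prod_j\theta_j$, and let primes on $D$ denote derivatives in $z$. Then $\sum_j1/\theta_j=D'(\rho)/\Theta$. Both $D'(\rho)$ and $w\Theta$ are divisible by $\rho^m$, so $H$ is divisible by $\rho^m$.

On the other hand, (3-5) gives on every branch

$$
H=-\frac b2+\frac{D''(\rho)}{2D'(\rho)}=-\frac b2-\frac{k^2-1}{8}\Big(1+\frac{k^2+3}{12}\rho+O(\rho^2)\Big).
$$

The coefficient of $\rho$ is non-zero. Hence $m=1$, $k=3$ and $b=-2$.

Now $D=z^3-3\rho z$ and $\Theta=s^3+t^3+3\rho^2-\rho^3$, and $H=-\rho/(1-\rho)$ on $\Theta=0$. Thus $H+\rho/(1-\rho)$ is divisible by $\rho\Theta$. For some holomorphic $H_1$, we get

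$$
w=-\frac{3\rho(1-\rho)}{\Theta}\Big(1+\frac{\Theta}{3(1-\rho)^2}+\Theta^2H_1\Big).
$$

On $s=0$ we have $\Theta=t^3$ and $\Theta_s=0$, so

$$
\partial_s\log(w/s)\big|_{s=0}=-t+\tfrac23t^4+O(t^6).
$$

By (3-3), the $t$-derivative of this function is the constant $R(0)=c$. This is a contradiction. $\blacksquare$

## §4. Relations between Abelian Functions

We now pass from one point to an abelian variety.

**4.1 Theorem.** *Let $G$ be a non-constant holomorphic germ. The equation $\varphi_{st}=G(\varphi)$ has an abelian solution which is not a travelling wave if and only if $G$ has one of the forms (1-3), with $\kappa\ne0$ and $(A,B)\ne(0,0)$.*

Travelling waves have to be excluded. Indeed, $\varphi=h(s+t)$ solves an equation (1-2) for every non-constant elliptic function $h$. The theorem places no condition on the dimension or polarization of $X$, and $X$ need not be simple.

*Proof.* Let $\varphi$ be such a solution, let $p,q\in K$ be as in Definition 2.3, and put $r=p_t$. Since restriction to the plane is injective, (3-1) holds in $K$.

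We have $\alpha r_s+\beta r_t=G'(\varphi)(\alpha\varphi_s+\beta\varphi_t)$. So no non-trivial combination $\alpha\partial_s+\beta\partial_t$ annihilates $r$. By Lemma 4.2 below, $r$ is indeterminate at a point of some parallel plane.

Apply Theorem 3.1 there, and put $\mathcal D=p^{-1}\partial_s$. Then $\mathcal Dw=\kappa w$, and so

$$
(\mathcal D-N\kappa)(\mathcal D+M\kappa)\,r=0
$$

on that plane. The left side belongs to $K$, so the identity holds on $X$. On the original plane $\mathcal D$ acts on functions of $\varphi$ as $d/d\varphi$. Hence $G$ is a linear combination of $e^{N\kappa\varphi}$ and $e^{-M\kappa\varphi}$. As $N,M\in\{1,2\}$, this is (1-3) after renaming the constants.

Conversely, an affine change of $\varphi$ reduces each equation (1-3) to one of

$$
(\log w)_{st}=2(\nu/w-w)\quad(\nu\neq0),\qquad\qquad (\log w)_{st}=2w+\nu w^{-2}\quad(\nu\in\mathbb C).
$$

The first is solved by (1-1) for a nonsingular curve of genus two with $f'(0)=\nu$. The polar divisor of $w$ is ample, so this solution is not a travelling wave.

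For the second we use a separable solution of a known type (cf. [GI]). Choose two elliptic curves with the same $g_2$ and with $g_3-\tilde g_3=\nu$, and put

$$
w=\wp(s+t;g_2,g_3)-\wp(s-t;g_2,\tilde g_3).
$$

The differential equations of $\wp$ give $ww_{st}-w_sw_t=2w^3+\nu$. The poles of $w$ run in two directions, so it is not a travelling wave. $\blacksquare$

**4.2 Lemma.** *Suppose that $r\in K$ is annihilated by no non-trivial combination $\alpha\partial_s+\beta\partial_t$. Then $r$ is indeterminate at a point of some plane parallel to $\Pi=\mathbb CU+\mathbb CV$.*

*Proof.* The hypothesis implies $\dim\Pi=2$. The zero divisor $D_0$ and the polar divisor $D_\infty$ of $r$ belong to the same line bundle. Its first Chern class is represented by a constant semi-positive $(1,1)$-form $c_1$.

This bundle and all its sections descend to the quotient of $X$ by the abelian subvariety tangent to the kernel of $c_1$ [BL, §3.3]. So every vector in that kernel annihilates $r$. Hence $c_1$ is positive definite on $\Pi$.

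Choose linear coordinates with $\Pi=\{z_3=\cdots=z_n=0\}$. Put $\Omega=\prod_{j\ge3}\frac{\sqrt{-1}}2dz_j\wedge d\bar z_j$, with $\Omega=1$ if $n=2$. The divisors $D_0,D_\infty$ have no common component, and

$$
\int_{D_0\cdot D_\infty}\Omega=\int_Xc_1^2\wedge\Omega>0 .
$$

So at some smooth point of $D_0\cap D_\infty$, the functions $z_3,\dots,z_n$ are local coordinates on this set. The plane through that point meets $D_0\cap D_\infty$ in an isolated point. On this plane the local equations of $D_0$ and $D_\infty$ both vanish at the point and have no common factor. Thus their quotient is indeterminate. $\blacksquare$

## §5. Abelian Solutions of the sine-Gordon Equation and al Functions

For a non-constant abelian solution of the sine-Gordon equation, $e^{\kappa\varphi}$ is a linear combination of $G(\varphi)$ and $G'(\varphi)$, and so belongs to $K$. It therefore suffices to study

$$
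(\log w)_{st}=2(\nu/w-w),\qquad w\in K,\quad \nu\ne0. \tag{5-1}
$$

**5.1 Theorem.** *Let $w$ be a non-constant solution of (5-1), with polar divisor $D_\infty$. Then there are*

- *a curve (2-1) with $1\le g<\dim H^0(X,\mathcal O(D_\infty))$,*
- *a constant $\gamma\neq0$ with $f'(0)=\gamma^2\nu$, and*
- *a translate $\iota:X\to J$ of a homomorphism, whose image meets $J^\circ$,*

*such that*

$$
\gamma w=F(0)\circ\iota,\qquad \iota_*\partial_s=\frac{\partial}{\partial u_g},\qquad \iota_*(\gamma\partial_t)=\frac{\partial}{\partial u_1}. \tag{5-2}
$$

*Conversely, all such data give solutions of (5-1).*

Thus the abelian solutions are the squares of al functions, restricted to translates of abelian subvarieties of $J$ which are tangent to both flows.

*Proof.* The converse is Lemma 2.2. For the direct statement, put

$$
\mathcal LF=F_{sss}-4(x+Q)F_s-2Q_sF .
$$

Direct differentiation gives

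$$
\partial_s\langle F,F\rangle=-\tfrac12F\,\mathcal LF,\qquad (x\partial_t+w\partial_s)\langle F,F\rangle=2\langle F,\mathcal EF\rangle . \tag{5-3}
$$

In the second identity, the difference of the two sides is

$$
\Big(x(Q_t+2w_s)-\tfrac12(w_{sss}-4Qw_s-2Q_sw)\Big)F^2 .
$$

Here $Q_t=-2w_s$ by (5-1), and the second bracket vanishes by the definition of $Q$.

There is a unique series $\mathcal F=\sum_{j\ge0}\mathcal F_jx^{-j}$ with $\mathcal F_0=1$ and $\langle\mathcal F,\mathcal F\rangle=x$. Its coefficients are determined recursively as differential polynomials in $Q$, beginning with $\mathcal F_1=-Q/2$. By (5-3), $\mathcal L\mathcal F=0$ and $\langle\mathcal F,\mathcal E\mathcal F\rangle=0$. The highest power of $x$ in the last identity shows that $\mathcal E\mathcal F=0$.

By Lemma 5.2 below, all $\mathcal F_j$ lie in the finite-dimensional space $H^0(X,\mathcal O(D_\infty))$, and $\mathcal F_1$ is not constant. Let $g\ge1$ be maximal such that $\mathcal F_0,\dots,\mathcal F_g$ are linearly independent over $\mathbb C$. Then there is a monic $c(x)\in\mathbb C[x]$ of degree $g$ for which the coefficient of $x^{-1}$ in $c\mathcal F$ is constant.

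Let $F$ be the polynomial part of $c\mathcal F$. The polynomials $\mathcal LF$ and $\mathcal EF$ are $O(x^{-1})$, so they vanish. By (5-3), $f=\langle F,F\rangle$ has constant coefficients. It is monic of degree $2g+1$. The coefficients of $F$ are linearly independent over $\mathbb C$, so $F$ has no root in $\mathbb C$.

Put $\gamma=F(0)/w\neq0$. Setting $x=0$ in $\mathcal EF=0$ gives $\gamma_s=0$. The poles of $\gamma$ lie among the zeros of $w$, and $\partial_s$ is generically transversal to these by Lemma 5.2. So $\gamma$ has no pole and is constant. It follows that $f(0)=0$.

Replace $w,\partial_t$ by $\gamma w,\gamma\partial_t$. This leaves $Q$ and the equation $\mathcal EF=0$ unchanged. Lemma 2.2 (2) now gives $f'(0)=\gamma^2\nu$.

Let $x_i$ be the roots of $F$ in an algebraic extension of $K$, and put $y_i=-\frac12F_s(x_i)$. Then $y_i^2=f(x_i)\ne0$, because $x_i\notin\mathbb C$. Since $F_s(x_i)=-F'(x_i)\,\partial_sx_i$, the roots are simple. This identity and $\mathcal EF=0$ give (2-2).

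We obtain a rational map $\iota$ from $X$ to $J$ satisfying (5-2). It carries translations along the plane to translations of $J$. So the set where it is undefined is a proper Zariski closed set invariant under a Zariski dense subgroup, and is empty. A holomorphic map from $X$ to $J$ pulls invariant forms back to constant forms. Hence $\iota$ is a translate of a homomorphism. $\blacksquare$

**5.2 Lemma.** *Let $\tau$ be a reduced local equation of a component of the divisor of $w$. Then $\tau_s\tau_t\not\equiv0$ on that component. Moreover, $\mathcal F_1$ is not constant, and $\mathcal F_j\in H^0(X,\mathcal O(D_\infty))$ for all $j$.*

*Proof.* If $\tau$ divided $\tau_s$ or $\tau_t$, the left side of (5-1) would be regular along the component, while the right side has a pole. So $\tau_s\tau_t\not\equiv0$ there.

Along a zero of $w$, the function $Q_t=-2w_s$ is regular. Hence $Q$ and all $\mathcal F_j$ are regular there.

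Along a pole of $w$, equation (5-1) gives

$$
w\sim-\tau_s\tau_t\,\tau^{-2},\qquad Q\sim2\tau_s^2\,\tau^{-2}.
$$

In particular $\mathcal F_1$ is not constant. Suppose that $\mathcal F_j\sim a\tau^{-m}$ with $m\ge1$ and $a\ne0$. We have the two recursions

$$
\mathcal F_{j+1,t}=w_s\mathcal F_j-w\mathcal F_{j,s},\qquad
4\mathcal F_{j+1,s}=\mathcal F_{j,sss}-4Q\mathcal F_{j,s}-2Q_s\mathcal F_j .
$$

They show that $\mathcal F_{j+1}=\tilde a\tau^{-m-2}+\cdots$, where

$$
-(m+2)\tilde a=(2-m)\,a\tau_s^2,\qquad -4(m+2)\tilde a=(m+1)(m+4)(2-m)\,a\tau_s^2 .
$$

Hence $(2-m)m(m+5)=0$, and $m=2$. This is the order of the pole of $w$. $\blacksquare$

The last statement shows that nonsingular curves do not suffice in Theorem 5.1. Its construction uses Abel's connection between the polynomial Pell equation and logarithmic integrals.

**5.3 Proposition.** *Let*

$$
f=x(x-1)^2h(x),\qquad h=x^4-\tfrac{11}2x^3+\tfrac{63}5x^2-\tfrac{11}2x+1 .
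$$

*On a general plane $u_2=\mathrm{const}$ in $J$, the solution $w=F(0)$ of (1-1) is an abelian function of $(s,t)$ with four independent periods. It is not given by (1-1) for any nonsingular curve, even after rescaling $s$, $t$ and $w$.*

*Proof.* Put $\eta=(x+1)/(x-1)$ and $P=(3\eta^5-10\eta^3+15\eta)/8$. Then

$$
40h=(x-1)^4(9\eta^4-33\eta^2+64).
$$

So $h$ has four distinct roots, different from $0$ and $1$. Thus $C$ has one node, and $J$ is an extension of a genus two Jacobian by $\mathbb C^*$. Furthermore,

$$
P^2-1=\frac{(\eta^2-1)^3(9\eta^4-33\eta^2+64)}{64}=\frac{40x^2y^2}{(x-1)^{12}},\qquad dP=-\frac{60x^2\,dx}{(x-1)^6}.
$$

Hence $\chi=P+\sqrt{40}\,xy/(x-1)^6$ satisfies

$$
d\log\chi=-6\sqrt{10}\ \frac{x\,dx}{2y},\qquad \chi(\infty)=1 .
$$

It follows that $\exp(-6\sqrt{10}\,u_2)=\prod_i\chi(x_i,y_i)$ is a non-constant algebraic character of $J$. It is non-trivial on $\mathbb C^*$, since otherwise it would descend to a compact torus and be constant.

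The identity component of its kernel is therefore an abelian surface. Its tangent space is spanned by $\partial_s=\partial/\partial u_3$ and $\partial_t=\partial/\partial u_1$. A general coset of it meets $J^\circ$, and there $w$ is an abelian function of $(s,t)$ with $F(1)\not\equiv0$.

Suppose that another curve $y^2=\tilde f(x)$, with polynomial $\tilde F$, gives the same solution. A rescaling of $s$ is absorbed by a rescaling of $x$, and rescalings of $t$ and $w$ do not affect $Q$. So we may assume that both curves have the same $Q$. By Lemma 2.2 and the uniqueness of $\mathcal F$,

$$
F\sqrt{x/f}=\mathcal F=\tilde F\sqrt{x/\tilde f},\qquad\text{hence}\qquad F^2\tilde f=\tilde F^2f .
$$

Since $F(1)\not\equiv0$, the polynomial $\tilde f$ has a multiple root at $x=1$. $\blacksquare$
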